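\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The integer triangles tile the plane,\\ but not locally finitely}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An integer triangle is a triangle whose three sides have integer length. We settle the integer version of a tiling problem of Conway and Eggleton by showing that the plane can be tiled with exactly one triangle from each congruence class of integer triangles, and that no such tiling is locally finite.
\end{abstract}

\section{Introduction}

A \emph{tiling} of a set in the plane is a family of closed triangles, called tiles, that have pairwise disjoint interiors and whose union is the given set. A tiling is \emph{locally finite} if every bounded set meets only finitely many tiles, and it is \emph{strict} if no vertex of a tile lies in the relative interior of a side of another tile. A triangle is \emph{rational} or \emph{integer} if its three side lengths are rational numbers or integers, respectively.

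Conway \cite{Con} asked whether the plane can be tiled using exactly one triangle from each congruence class of rational triangles. Eggleton \cite{Egg74} constructed such a tiling. Later he asked for a strict one \cite{Egg75}, and this was found by Pomerance \cite{Pom}. For more on these problems see \cite[Section C11]{CFG}.

Similar questions have been studied for other families of tiles. Henle and Henle \cite{HH} tiled the plane with one square of each integer side length. The plane cannot be tiled with pairwise noncongruent equilateral triangles if there is a smallest one \cite{Sch,PT}, while tilings by such triangles do exist if the tiles may accumulate \cite{Ric}. Kupavskii, Pach and Tardos \cite{KPT} showed that there is no tiling by pairwise noncongruent triangles of equal area and equal perimeter.

The work of Eggleton and Pomerance leaves the corresponding question for integer triangles: Can the plane be tiled so that every integer triangle is used exactly once? As far as we know, this has remained open. A construction with rational triangles cannot simply be scaled up, and there are no small integer triangles for filling gaps. We show that the answer is yes, even for strict tilings.

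\begin{theorem}\label{thm:yes}
There is a strict tiling of the plane that contains exactly one triangle from each congruence class of integer triangles.
\end{theorem}

In our tiling infinitely many tiles meet at some of the vertices. Accumulation of tiles turns out to be unavoidable. The area of an integer triangle is a rational multiple of $\sqrt D$ for a unique square-free positive integer $D$, the \emph{characteristic} of the triangle.

\begin{theorem}\label{thm:no}
In a locally finite tiling of the plane by pairwise noncongruent integer triangles, strict or not, at most two characteristics occur. In particular, no locally finite tiling uses every integer triangle exactly once.
\end{theorem}

For example, the triangles with sides $(1,1,1)$, $(1,2,2)$ and $(3,4,5)$ have characteristics $3$, $15$ and $1$, so they never appear together in such a tiling.

In Section \ref{sec:general} we study locally finite tilings by integer triangles in general, allowing congruent tiles. We show that three characteristics force an infinite strip. In Section \ref{sec:strip} we show that this strip must contain congruent tiles, which proves Theorem \ref{thm:no}. Section \ref{sec:all} contains the proof of Theorem \ref{thm:yes}.

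\section{Tilings with integer triangles}\label{sec:general}

\subsection*{Angles of a given characteristic}

For a square-free positive integer $D$ let
\[
\Theta_D=\{\theta\in\R:\ \cos\theta\in\Q,\ \sin\theta\in\Q\sqrt D\}=\{\theta\in \R:\ e^{i\theta}\in\Q(\sqrt{-D})\}.
\]
This is a dense subgroup of $\R$ containing $\pi$. By the law of cosines and the area formula, it contains the angles of every integer triangle of characteristic $D$.

We write $u'$ for the conjugate of an element $u$ of a quadratic field. The next lemma will be used for both imaginary and real fields.

\begin{lemma}\label{lem:norm}
Let $u_1,\dots,u_r$ be elements of distinct quadratic fields $F_1,\dots,F_r$, and suppose that $u_ju_j'=1$ for every $j$. If $u_1\cdots u_r=\pm1$, then every $u_j$ is a root of unity.
\end{lemma}

\begin{proof}
Let $K$ be the field generated by $F_1,\dots,F_r$. For $j\ne1$, half of the automorphisms of $K$ over $F_1$ fix $u_j$ and half of them send it to $u_j'$. Hence the norm of $u_j$ from $K$ to $F_1$ is $1$. Taking the norm of the product we get $u_1^{[K:F_1]}=\pm1$. The other indices are symmetric.\qed
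\end{proof}

The following statement was proved by Dam\'asdi \cite{Dam} for the angles at the center of a wheel with integer edges. He derived it from the Splitting Theorem of Conway, Radin and Sadun \cite{CRS}. We include a short proof.

\begin{lemma}\label{lem:split}
Let $\theta_D\in\Theta_D$ for finitely many distinct values of $D$. If the sum of these angles is an integer multiple of $\pi$, then so is each of them.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:norm} each $u_D=e^{i\theta_D}$ is a root of unity in $\Q(\sqrt{-D})$. Hence $u_D=\pm1$ unless $D=1$ or $D=3$. It follows that $u_1u_3=\pm1$, where a missing factor is taken to be $1$. So $u_1$ and $u_3$ lie in $\Q(i)\cap\Q(\sqrt{-3})=\Q$.\qed
\end{proof}

\subsection*{Regions of a given characteristic}

A \emph{strip} is the set of points between two parallel lines. Lemma \ref{lem:split} is a statement about a single point of a tiling, but it has a strong global consequence.

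\begin{lemma}\label{lem:regions}
Suppose that at least three characteristics occur in a locally finite tiling of the plane by integer triangles. Then some strip is a union of tiles of a single characteristic.
\end{lemma}

\begin{proof}
Let $Y$ be the closed set of points that belong to tiles of different characteristics, and let $p\in Y$. Each tile containing $p$ occupies an angle at $p$, which is one of its own angles or $\pi$. These angles add up to $2\pi$. By Lemma \ref{lem:split} exactly two characteristics occur at $p$, and each has total angle $\pi$. Let $P(p)$ be this pair of characteristics. The function $P$ is locally constant on $Y$. Near $p$ the set $Y$ consists of finitely many segments starting from $p$, and they cut a small disk into sectors of angle at most $\pi$.

Let $\Omega$ be a component of $\R^2\setminus Y$. Its closure is a union of tiles of one characteristic. We claim that $\Omega$ is convex. Fix $p\in\Omega$. The set of points $q\in\Omega$ for which the segment $pq$ lies in $\Omega$ is open, so it is enough to show that it is closed in $\Omega$. Suppose that $q_n\to q\in\Omega$ and $pq_n\subset\Omega$, but $pq$ contains a point $r\in Y$. Each segment $pq_n$ crosses a small disk around $r$ within a single sector, and these chords tend to a diameter. Hence some sector is a half-disk bounded by this diameter, and $Y$ contains a neighborhood of $r$ in $pq$. Thus $Y\cap pq$ is both open and closed in $pq$. This is impossible, as $p\notin Y$.

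The boundary of an open convex set in the plane is connected unless the set is an open strip. Suppose that no component is a strip. Then $P$ is constant on the boundary of each component $\Omega$, and we can extend it to $\Omega$ by this constant value, which contains the characteristic of $\Omega$. The extended function is locally constant on the plane, hence constant. So only two characteristics occur, a contradiction.\qed
\end{proof}

\section{Tilings of a strip}\label{sec:strip}

By Lemma \ref{lem:regions}, Theorem \ref{thm:no} follows from the next statement.

\begin{theorem}\label{thm:strip}
A strip has no locally finite tiling by pairwise noncongruent integer triangles of the same characteristic.
\end{theorem}

Throughout this section we suppose that $\R\times[0,w]$ has such a tiling, with characteristic $D$. The constants in the $O$ notation depend only on this tiling.

\begin{lemma}\label{lem:width}
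The width $w$ is a rational multiple of $\sqrt D$.
\end{lemma}

\begin{proof}
Any two tiles are joined by a chain of tiles in which consecutive members share a segment. Some tile has a horizontal side, so the direction of every side lies in $\Theta_D$. Hence the $y$-coordinates of the vertices of a tile differ by elements of $\Q\sqrt D$. If two tiles share a horizontal segment, then they have vertices with the same $y$-coordinate. If they share some other segment, extend it to a maximal segment covered by boundaries of tiles. This segment is bounded, and on each of its two sides it is partitioned into full sides of tiles. So both tiles have a vertex on it at integer distance from its lower end. It follows that all vertices have $y$-coordinate in $\Q\sqrt D$.\qed
\end{proof}

\subsection*{The shape of the tiles}

Let a tile have sides $c\le a\le b$ and area $A$. We call the side $c$ the \emph{base}, the opposite vertex the \emph{apex}, and the other two sides the \emph{long sides}. The \emph{length} of the tile is $L=b$. Put
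\[
k=b-a,\qquad h=\sqrt{c^2-k^2},\qquad z=a+b.
\]
Here $0\le k<c$, so $h^2\ge 2c-1$. Heron's formula gives $16A^2=h^2(z^2-c^2)$. Since $z^2-c^2\ge 2b^2$, the smallest altitude $2A/b$ is at least $h/\sqrt2$. It is also at most $w$. Therefore only finitely many pairs $(c,k)$ occur.

Let $m$ be the square-free part of $Dh^2$. Then $h$ is a rational multiple of $\sqrt{Dm}$, and $z^2-mv^2=c^2$ for some positive integer $v$. A tile is determined by $c$, $k$ and $z$, so only finitely many tiles have $m=1$. Let $\M$ be the finite set of values $m>1$ that occur. For $m\in\M$ let $F_m=\Q(\sqrt m)$, and fix a unit $\eps_m>1$ of norm $1$ in $\Z[\sqrt m]$. The number $\xi=z+v\sqrt m$ satisfies
\begin{equation}\label{eq:xi}
\xi\xi'=c^2,\qquad \xi=4L+O(1).
\end{equation}
By the theory of Pell's equation, $\xi=\xi_0\eps_m^r$ with $r\in\Z$ and $\xi_0$ in a finite set. Hence
\begin{equation}\label{eq:sparse}
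\text{for every $t>0$ only $O(1)$ tiles have length in $[t,2t]$.}
\end{equation}

The long sides of a long tile make an angle $O(1/L)$ with the horizontal, so their horizontal projections have lengths $a+O(1/L)$ and $b+O(1/L)$. Therefore the base has horizontal projection $k+O(1/L)$ and vertical projection $h+O(1/L)$. The angle $\gamma$ at the apex satisfies $2\sin(\gamma/2)=h/\sqrt{ab}$, so $\gamma\ge1/L$. We say that the tile \emph{points left} or \emph{points right} according to the position of its apex.

Fix a large $X_0>0$ and let $H=[X_0,\infty)\times[0,w]$. We may assume that all tiles meeting $H$ have $m>1$ and are as long as we wish. In particular, there is a $\theta_0>0$ such that their long sides make an angle less than $\theta_0$ with the horizontal, while their bases make a larger angle. Directions within $\theta_0$ of the horizontal will be called \emph{flat}.

\subsection*{A potential function}

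Our next aim is to show that a vertical line meets only a bounded number of tiles. The tool is a function that measures how much longer a flat side is than its horizontal projection.

\begin{lemma}\label{lem:potential}
There is a continuous function $\Phi$ on $H$ that is affine on each tile, vanishes on the line $y=0$, and has the following properties.
\begin{enumerate}
\item[(a)] On a tile of length $L$ we have $\partial_x\Phi=O(L^{-2})$ and $\partial_y\Phi=O(L^{-1})$.
\item[(b)] If a tile of length $L$ lies in $H$, then $\Phi$ drops by at least $1/(32L)$ along one of its long sides, going from left to right.
\item[(c)] We have $\Phi\ge0$, and $\max_y\Phi(x,y)$ is a nonincreasing function of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a tile $T$ meeting $H$ let $\omega_T$ be the linear functional that takes the value $1$ on the two unit vectors pointing to the right along its long sides. Let these vectors have directions $\theta_1,\theta_2=O(1/L)$, and let $\theta$ be their average. Then $\omega_T$ is the scalar product with
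\begin{equation}\label{eq:omega}
\frac{(\cos\theta,\ \sin\theta)}{\cos(\gamma/2)}=\bigl(1+O(L^{-2}),\ O(L^{-1})\bigr).
\end{equation}

If two tiles share a segment, then it lies on two long sides or on two bases. We claim that the two functionals agree on the unit vector $e$ along this segment. For long sides this holds by definition. For a base we have $\omega_T(e)=\pm k/c$, and by (\ref{eq:omega}) this differs from the first coordinate of $e$ by $O(1/L)$. So the two values are fractions with bounded denominators that are very close to each other, and hence they are equal.

Since $H$ is convex, it follows that there is a continuous function $\psi$ on $H$ with differential $\omega_T$ on each tile $T$. Let $\Phi=x-\psi$. Then (a) follows from (\ref{eq:omega}). Along a long side of direction $\theta_j$ the function $\Phi$ decreases at rate $1-\cos\theta_j$. In particular it is constant on the lower boundary of $H$, and we choose this constant to be $0$. Since $|\theta_1-\theta_2|\ge1/L$, one of the two rates is at least $1/(16L^2)$. This gives (b).

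For (c) we show that every point $p\in H$ is the start of a segment going to the right along which $\Phi$ does not increase. If a side of a tile leaves $p$ in a flat direction to the right, then we follow this side. Otherwise all flat directions to the right lead from $p$ into the same tile, and we move parallel to one of its long sides. Therefore the continuous function $\min_y\Phi(x,y)$ is nonincreasing. The same argument with segments going to the left shows that $\max_y\Phi(x,y)$ is nonincreasing.

Let $\ell(x)$ be the smallest length of a tile meeting the vertical line at $x$. By (a),
\begin{equation}\label{eq:ell}
\Phi(x,y)=O(1/\ell(x)).
\end{equation}
By (\ref{eq:sparse}) we have $\ell(x)\to\infty$. So the minimum tends to $0$, and thus $\Phi\ge0$.\qed
\end{proof}

\begin{lemma}\label{lem:bounded}
There are constants $C$ and $M$ such that the following hold for every sufficiently large $X$.
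\begin{enumerate}
\item[(a)] Every tile meeting the line $x=X$ has length at least $X/C$.
\item[(b)] If this line contains no vertex, then it meets at most $M$ tiles.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $X$ the tiles in question lie in $H$. Let $T\subset H$ have length $L$, and let $x_T$ be its smallest $x$-coordinate. By Lemma \ref{lem:potential}, $\Phi\ge1/(32L)$ at some vertex of $T$, and so $\max_y\Phi(x,y)\ge1/(32L)$ for $X_0\le x\le x_T$. By (\ref{eq:ell}) the interval $[X_0,x_T]$ is covered by the projections of tiles of length $O(L)$. By (\ref{eq:sparse}) the total length of these tiles is $O(L)$. Hence $x_T=O(L)$, which proves (a). Together with (\ref{eq:ell}) it also gives $\Phi(x,y)=O(1/x)$.

For (b) let $K$ be a large constant, to be chosen below. The implied constants will not depend on it. By (a) and (\ref{eq:sparse}), the line meets $O(\log K)$ tiles of length at most $KX$. A tile that meets the line, has length $L>KX$ and points right cuts the line $x=2X$ in a segment of length at least $(L-3X)\gamma\ge1/2$. So there are at most $2w$ of these.

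The remaining tiles have length $L>KX$ and point left. Let $P$ be the apex of such a tile. Lemma \ref{lem:potential} gives $\Phi(P)\ge1/(32L)$. The base has $x$-coordinate at least $L/2$, so $\Phi=O(1/L)$ on the base, and hence on the whole tile by Lemma \ref{lem:potential}(a). A point of the tile on the line $x=X$ is at horizontal distance at most $X$ and vertical distance $O(X/L)$ from $P$. So at this point
\[
\Phi=\Phi(P)+O(X/L^2).
\]

Consider a run of such tiles that are consecutive along the line, and let $L_1$ be the smallest length in the run. By (\ref{eq:sparse}) the sum of the terms $X/L^2$ over the run is $O(X/L_1^2)=O(1/(KL_1))$. If $K$ is large enough, it follows that $\Phi\ge1/(64L_1)$ on the part of the line covered by the run. But $\Phi=O(1/L)$ on a member of length $L$. Hence all lengths in the run are $O(L_1)$, and the run has $O(1)$ members by (\ref{eq:sparse}). The maximal runs are separated by the tiles counted earlier, so their number is bounded too.\qed
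\end{proof}

\subsection*{Compressing the strip}

We will divide the $x$-coordinates by numbers $X_n\to\infty$ and pass to a limit. First we choose these numbers so that lengths coming from different fields $F_m$ stay independent.

\begin{lemma}\label{lem:scales}
There are numbers $X_n\to\infty$, integers $e_{m,n}$ and positive numbers $\tau_m$ such that $\eps_m^{e_{m,n}}/X_n\to\tau_m$ for every $m\in\M$, and the number $1$ together with the ratios $\tau_l/\tau_m$, $l\neq m$, is linearly independent over the real algebraic numbers.
\end{lemma}

\begin{proof}
Let $v=(1/\log\eps_m)_{m\in\M}$. By Kronecker's theorem, the limit points of $tv$ in $(\R/\Z)^{\M}$ as $t\to\infty$ form a subtorus, whose tangent space is a rational subspace containing $v$. Since $v$ has no zero coordinate, this subspace contains an integer vector $(g_m)$ with no zero coordinate. So for every real $s$ there are $t_n\to\infty$ and integers $e_{m,n}$ with $e_{m,n}-t_n/\log\eps_m\to g_ms$. Taking $X_n=e^{t_n}$ we get $\tau_m=\eps_m^{g_ms}$.

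By Lemma \ref{lem:norm} the numbers $\log\eps_m$ are linearly independent over $\Q$. Hence $1$ and the ratios $\tau_l/\tau_m$ are exponential functions of $s$ with distinct exponents. A nontrivial linear combination of them has finitely many real zeros. There are countably many combinations with algebraic coefficients, so a suitable $s$ exists.\qed
\end{proof}

A \emph{ramp} is a bounded interval with distinct endpoints $p_j,q_j\ge0$, in either order, together with an affine function
\[
f_j(x)=h_j\,\frac{x-p_j}{q_j-p_j},\qquad h_j>0.
\]
It describes the vertical cross-sections of a triangle with apex at $p_j$ and a vertical base of length $h_j$ at $q_j$.

\begin{lemma}\label{lem:ramps}
There are a family of ramps and numbers $x_*>0$ and $w_0$ with the following properties.
\begin{enumerate}
\item[(a)] Each compact subset of $(0,\infty)$ meets finitely many ramps, and no point is interior to more than $M$ of them.
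\item[(b)] For each $j$ there is an $m\in\M$ such that $h_j\in\Q\sqrt{Dm}$ and $|q_j-p_j|=\alpha_j\tau_m$, where $\alpha_j\in F_m$ and $\alpha_j'>0$. The sum of $\alpha_j'$ over the ramps that reach beyond $x$ is $O(1/x)$.
\item[(c)] If $x>x_*$ is not an endpoint, then the sum of $f_j(x)$ over the ramps containing $x$ is $w_0$.
\item[(d)] The difference $w-w_0$ is a finite, possibly empty, sum of positive rational multiples of the numbers $\sqrt{Dm}$, $m\in\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R>1$. The number of tiles whose projection meets $[X_n/R,RX_n]$ is bounded independently of $n$. For tiles of length at most $3RX_n$ this follows from Lemma \ref{lem:bounded}(a) and (\ref{eq:sparse}). A longer tile crosses one of two vertical lines chosen just outside the ends of the interval, so Lemma \ref{lem:bounded}(b) applies.

By a diagonal argument we can pass to a subsequence and label the tiles as $T_{j,n}$ so that the following hold. For every integer $R>1$ and all large $n$, the tiles just counted are the $T_{j,n}$ with $j$ in a fixed finite set. For each $j$ the data $c,k,\xi_0$ of $T_{j,n}$ are eventually constant. Finally, the $x$-coordinates of its apex and base, divided by $X_n$, tend to limits $p_j,q_j\in[0,\infty]$. At least one of these is finite, and $p_j\ne q_j$ by Lemma \ref{lem:bounded}(a). By Lemma \ref{lem:bounded}(b), no point lies strictly between $p_j$ and $q_j$ for more than $M$ indices. In particular, at most $M$ indices have an infinite limit. Choose $x_*$ larger than the finite endpoints of these indices. The other indices are our ramps, and (a) holds.

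Between the apex and the base, the vertical cross-section of a tile at horizontal distance $t$ from the apex has length $ht/L+O(1/L)$. Let $x>x_*$ be different from all endpoints. Then the length of the cross-section of $T_{j,n}$ at $xX_n$ tends to $f_j(x)$ if $j$ is a ramp containing $x$, to $h$ if $p_j=\infty$, and to $0$ in all other cases. The cross-sections add up to $w$. This proves (c) and (d).

For a ramp $j$, write the number $\xi$ of $T_{j,n}$ as $\xi_0\eps_m^{r_n}$. By (\ref{eq:xi}), $\xi/(4X_n)$ tends to $|q_j-p_j|$. So $r_n-e_{m,n}$ is eventually a constant $r$, and $|q_j-p_j|=\alpha_j\tau_m$ with $\alpha_j=\xi_0\eps_m^r/4$. Then $\alpha_j'=c^2/(16\alpha_j)$ is positive, and it is $O(1/|q_j-p_j|)$. A ramp reaching beyond $x$ has length at least $x/C$, and (\ref{eq:sparse}) passes to the lengths of the ramps. This gives (b).\qed
\end{proof}

\subsection*{Proof of Theorem \ref{thm:no}}

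It remains to show that the family in Lemma \ref{lem:ramps} cannot exist. The plan is to replace each $\sqrt m$ by $-\sqrt m$. This changes the sign of every $h_j$, but it keeps the lengths of the ramps positive and it fixes $w$. Measuring the width along a cross-section of the conjugate picture will then give $w\le0$.

\begin{proof}[of Theorem \ref{thm:strip}]
First we define the conjugation. By Lemma \ref{lem:scales} the sum $\Lambda=\sum_m\tau_mF_m$ is direct. So there is a $\Q$-linear map $y\mapsto\overline y$ from $\Lambda$ to $\R$ with $\overline{\tau_m\beta}=\beta'$ for $\beta\in F_m$. By the same lemma the sum
\[
V=\sqrt D\,\Bigl(\sum_mF_m\Bigr)\oplus\bigoplus_{l\ne m}\sqrt D\,\frac{\tau_l}{\tau_m}\,\Q(\sqrt l,\sqrt m)
\]
is direct. On $\sum_mF_m$ there is a $\Q$-linear map that fixes $1$ and negates every $\sqrt m$, since these numbers are linearly independent. The field $\Q(\sqrt l,\sqrt m)$ has an automorphism that negates both roots. Hence there is a $\Q$-linear map $y\mapsto y^*$ from $V$ to $\R$ such that
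\[
\bigl(\sqrt D\,\beta_1\beta_2\,\tau_l/\tau_m\bigr)^*=\sqrt D\,\beta_1'\beta_2'\qquad(\beta_1\in F_l,\ \beta_2\in F_m)
\]
for all $l,m\in\M$, including $l=m$. Lemma \ref{lem:width} gives $w^*=w$, and Lemma \ref{lem:ramps}(d) gives $(w-w_0)^*\le0$. Put $\lambda_j=q_j-p_j\in\Lambda$. Then
\begin{equation}\label{eq:star}
\bigl(h_jy/\lambda_j\bigr)^*=-h_j\,\overline y/\overline{\lambda_j}\qquad(y\in\Lambda).
\end{equation}
We will show that $w_0^*\le0$, which is a contradiction.

For $x\ge x_*$ let $G_x$ be the directed multigraph whose edges are the ramps reaching beyond $x$, directed from left to right. Its vertices are the endpoints of these ramps. Apply Lemma \ref{lem:ramps}(c) on the two sides of a vertex $a>x_*$. We obtain the identity of affine functions
\begin{equation}\label{eq:flow}
\sum_{j\text{ ends at }a}f_j=\sum_{j\text{ starts at }a}f_j .
\end{equation}
If some edge ends at $a$, then the left side is positive just to the left of $a$, so some edge starts at $a$. Thus every edge continues to an infinite directed path, whose vertices tend to infinity. By Lemma \ref{lem:ramps}(a), $G_x$ has at most $M$ connected components, and their number is nondecreasing in $x$. Increase $x_*$ so that this number is constant for $x\ge x_*$ and $x_*$ is not an endpoint.

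Let $\Gamma$ be a component of $G_{x_*}$. Then $\Gamma\cap G_x$ is connected for every $x\ge x_*$. Fix a vertex $a_0$ of $\Gamma$. For every vertex $a$ of $\Gamma$ we have $a-a_0\in\Lambda$, and we put $\rho(a)=\overline{a-a_0}$. Along the edge $j$ the function $\rho$ increases by $\alpha_j'>0$. By Lemma \ref{lem:ramps}(b) it varies by $O(1/x)$ on $\Gamma\cap G_x$. Hence $\rho(a)$ tends to a limit $\rho_\infty$ as $a\to\infty$. Every vertex starts an infinite directed path, so $\rho(a)<\rho_\infty$ for all $a$.

Call a finite set $U$ of vertices of $\Gamma$ a \emph{cut} if it contains all vertices smaller than $x_*$ and no edge enters it from outside. By (\ref{eq:flow}) the sum of the functions $f_j$ over the edges leaving $U$ is the same affine function for every cut. Taking $U=\{a:a<x\}$ we see that the value of this function at a large $x$ lies in $[0,w]$. So it is a constant $w_\Gamma$, and the sum of these constants over the components is $w_0$.

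Now choose $s<\rho_\infty$ different from all values of $\rho$ and larger than $\rho(a)$ for the finitely many vertices $a<x_*$. Then $\{a:\rho(a)<s\}$ is also a cut. Let $J$ be the set of edges leaving it. The identity $\sum_{j\in J}f_j=w_\Gamma$ says that
\[
\sum_{j\in J}\frac{h_j}{\lambda_j}=0,\qquad w_\Gamma=-\sum_{j\in J}\frac{h_j(p_j-a_0)}{\lambda_j}.
\]
Multiply the first equation by any one of the numbers $\tau_m$, and apply (\ref{eq:star}) to both equations. We get $\sum_{j\in J}h_j/\overline{\lambda_j}=0$, and therefore
\[
w_\Gamma^*=\sum_{j\in J}\frac{h_j\,\rho(p_j)}{\overline{\lambda_j}}=-\sum_{j\in J}h_j\,\frac{s-\rho(p_j)}{\rho(q_j)-\rho(p_j)}.
\]
For $j\in J$ the number $s$ lies between $\rho(p_j)$ and $\rho(q_j)$, so every fraction in the last sum is positive. Hence $w_\Gamma^*\le0$ for each component, and $w_0^*\le0$.\qed
\end{proof}

\section{A tiling with all integer triangles}\label{sec:all}

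We build the tiling of Theorem \ref{thm:yes} finitely many tiles at a time. We identify the plane with $\mathbb C$, and the direction $\theta$ is the direction of $e^{i\theta}$.

\subsection*{Wedges and pieces}

A \emph{wedge} with apex $Q$ is a set $\{Q+te^{i\theta}:t\ge0,\ \beta\le\theta<\gamma\}$, where $0<\gamma-\beta<\pi$. Its boundary rays in the directions $\beta$ and $\gamma$ are its \emph{closed ray} and its \emph{open ray}.

Let $Q$ and $E$ be points at a positive integer distance $r$, let $\alpha$ be the direction of $E-Q$, and let $\alpha\le\beta<\gamma<\alpha+\pi$. These data determine a \emph{piece}. It is the convex set bounded by the \emph{base} $QE$, the \emph{closed ray} from $E$ in direction $\beta$, and the \emph{open ray} from $Q$ in direction $\gamma$. The points of the open ray other than $Q$ do not belong to the piece. The piece is \emph{good} if there is an integer $k$ with $|k|<r$ such that the \emph{target}
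\[
\theta=\alpha+\arccos(k/r)
\]
lies strictly between $\beta$ and $\gamma$.

If $r\to\infty$ while $\alpha,\beta,\gamma$ tend to limits that satisfy the inequalities above, then the piece is eventually good. In particular, a wedge can be regarded as a good piece by choosing $E$ on its closed ray at any large integer distance from the apex.

\begin{lemma}\label{lem:step}
Consider a good piece with target $\theta$. For every large integer $s$ it can be divided into a triangle $QEE^+$ with sides $r$, $s$ and $s+k$, a wedge with apex $E$, and a good piece with base $QE^+$ and the same open ray. The new piece has a target larger than $(\theta+\gamma)/2$, and the direction of its base tends to $\theta$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Take $E^+$ on the left of the directed line $QE$ with $|EE^+|=s$ and $|QE^+|=s+k$. The direction $\beta^+$ of $E^+-E$ satisfies
\[
\cos(\beta^+-\alpha)=\frac kr+\frac{k^2-r^2}{2rs}.
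\]
So $\beta^+$ and the direction of $E^+-Q$ both tend to $\theta$. Extend the side $EE^+$ beyond $E^+$. For large $s$ this leaves the wedge at $E$ with directions $[\beta,\beta^+)$, and the piece with base $QE^+$ and directions $\beta^+$ and $\gamma$. As the length of the new base tends to infinity, there is eventually a target between $(\theta+\gamma)/2$ and $\gamma$.\qed
\end{proof}

We call this operation a \emph{step}. The triangles produced by steps are long and thin, so we need another operation that places a prescribed triangle.

\subsection*{Inserting a prescribed triangle}

The difficulty is that the wedge available to us may be very narrow. We overcome it by surrounding one vertex of the triangle with a closed ring of large integer triangles. For this we use the following result.

\begin{theorem}[Berry \cite{Ber}]\label{thm:berry}
Suppose that a nondegenerate triangle has a side of rational length, and the squares of all its side lengths are rational. Then the points at rational distance from its three vertices are dense in the plane.
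\end{theorem}

\begin{lemma}\label{lem:insert}
Let $T$ be an integer triangle other than the equilateral triangles of side $1$ and $2$. Every sufficiently narrow wedge can be divided into a polygon and finitely many good pieces, whose bases are the sides of the polygon. The polygon meets the boundary of the wedge only at the apex. It has a strict tiling by a copy of $T$ and finitely many other pairwise noncongruent integer triangles, whose perimeters can be made arbitrarily large.
\end{lemma}

\begin{proof}
We may assume that the directions of the wedge are $[-\delta,\delta)$, where $\delta$ is small in terms of $T$. We construct the polygon first and translate it into the wedge at the end. Let $D$ be the characteristic of $T$.

\smallskip\noindent\emph{The core.} We start with a convex polygon containing $T$, which we call the core. It has a vertex $B=0$ with neighbors $C=ae^{-i\mu}$ and $E=be^{i\nu}$, where
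\begin{equation}\label{eq:core}
a\ne b\text{ are positive integers},\qquad 0<\mu,\nu<\pi/2-\delta,\qquad\mu+\nu\in\Theta_D .
\end{equation}
Its sides other than $BC$ and $BE$ will be bases of good pieces, with rays in direction $-\delta/4$ at $C$ and $\delta/4$ at $E$.

If $T$ is not equilateral, then the core is $T$. Let $B$ be a vertex with an acute angle and with unequal adjacent sides $a$ and $b$. As a unit vector $u$ turns from the direction of $C$ to that of $E$, the scalar product of $u$ and $C-E$ changes from $a-b\cos(\mu+\nu)>a-b$ to $a\cos(\mu+\nu)-b<a-b$. Rotate $T$ so that the product equals $a-b$ when $u$ has direction $0$. Then the piece on $EC$ is good, with $k=a-b$ and target $0$.

Let $T=BCC_1$ be equilateral with side $a\ge3$, where $C_1=ae^{i(\pi/3-\mu)}$. There is an integer strictly between $a/2$ and $a\sqrt3/2$. So we can choose $\mu\in(\pi/3,\pi/2)$ such that $a\cos(\mu+\pi/3)$ is an integer. The vector $C-C_1$ has direction $-\mu-\pi/3$. Hence the piece on $C_1C$, with a ray of direction $\delta/8$ at $C_1$, is good with target $0$. Attach to the side $BC_1$ an isosceles triangle $BC_1E$ with legs $b=an_0$. The equation $4n_0^2-1=3v^2$ has infinitely many integer solutions, so we can take $n_0$ arbitrarily large with this triangle having characteristic $3$. As $n_0\to\infty$, both $\nu$ and the direction of $E-C_1$ tend to $5\pi/6-\mu\in(\pi/3,\pi/2)$. So for large $n_0$ the piece on $EC_1$ is good, and (\ref{eq:core}) holds. The core is the union of the two triangles.

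\smallskip\noindent\emph{The ring.} Let $P_1=ae^{-i(\mu+\pi/2)}$ and $P_2=be^{i(\nu+\pi/2)}$. Their directions differ by an element of $\Theta_D$. Choose a point $G$ with direction very close to $\pi$ and with a very large integer modulus $N$, such that its direction differs from theirs by elements of $\Theta_D$. Then $|G-P_j|^2$ is rational for $j=1,2$. By Theorem \ref{thm:berry} there is a point $H_j$ very close to the midpoint of $P_jG$ that has rational distance from $B$, $P_j$ and $G$.

The points $P_2,H_2,G,H_1,P_1$ follow each other counterclockwise around $B$. We may assume that the directions of $-G$, $H_j-G$ and $P_j-H_j$ lie in $(-\delta/4,\delta/4)$. Since $H_1$ and $H_2$ are chosen from dense sets, we may also assume that the four rational triangles $BP_jH_j$ and $BH_jG$ are pairwise noncongruent.

Let $n$ be a large positive integer that clears the denominators of their sides, and let $\eta=\arcsin(1/(2n))$. Define
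\begin{align*}
(A_1,K_1,G_1)&=ne^{i\eta}\,(P_1,H_1,G),\\
(A_2,K_2,G_2)&=ne^{-i\eta}\,(P_2,H_2,G).
\end{align*}
The points $E,A_2,K_2,G_2,G_1,K_1,A_1,C$ follow each other counterclockwise around $B$, and they determine seven triangles that fill the angle at $B$ outside the core. Four of these are our rational triangles enlarged by the factor $n$. The triangles $BA_1C$ and $BEA_2$ have angle $\pi/2-\eta=\arccos(1/(2n))$ at $B$, so their sides are $(a,na,na)$ and $(b,nb,nb)$. The triangle $BG_2G_1$ has angle $2\eta$ at $B$, so its sides are $(N,nN,nN)$. Thus all seven are integer triangles.

Finally, attach to the outer side of $G_1G_2$ an isosceles triangle with apex $Q$ and legs of very large integer length $t$. The numbers $a,b,N$ are distinct. So if $n$ is large, and $t$ is large in terms of $n$, then all the triangles are pairwise noncongruent.

\smallskip\noindent\emph{The pieces.} Our polygon has the following vertices in counterclockwise order, where $C_1$ is present only in the equilateral case. From each vertex we draw a ray in the direction shown, and from $Q$ we draw two.
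\[
\renewcommand{\arraystretch}{1.4}\setlength{\arraycolsep}{4pt}
\begin{array}{ccccccccccc}
Q&G_1&K_1&A_1&C&C_1&E&A_2&K_2&G_2&Q\\ \hline
-\delta&-\frac{4\delta}5&-\frac{3\delta}5&-\frac{2\delta}5&-\frac\delta4&\frac\delta8&\frac\delta4&\frac{2\delta}5&\frac{3\delta}5&\frac{4\delta}5&\delta
\end{array}
\]
A side of direction $\sigma$, together with the rays at its ends, bounds a piece outside the polygon if both ray directions lie in $(\sigma-\pi,\sigma)$. We have already treated the sides of the core. The lengths of the other sides tend to infinity with $n$ and $t$, and their directions have the following limits:
\begin{itemize}
\item for the three sides from $Q$ to $A_1$, limits in $(-\delta/4,\delta/4)$;
\item for $A_1C$ and $EA_2$, the limits $\pi/2-\mu$ and $\pi/2+\nu$;
\item for the three sides from $A_2$ to $Q$, limits in $(\pi-\delta/4,\pi+\delta/4)$.
\end{itemize}
In every case the ray directions lie strictly inside the limiting interval. So for large $n$ and $t$ all the pieces are good.

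Translate $Q$ to the apex of the wedge. The boundaries of the triangles and the pieces cancel in pairs, except for the two rays from $Q$. Hence the sum of their indicator functions differs from that of the wedge by a constant almost everywhere. Looking far to the left we see that this constant is $0$. Each of the other rays is the closed ray of a piece, so every point of the wedge is covered.\qed
\end{proof}

\subsection*{Proof of Theorem \ref{thm:yes}}

At each moment the plane will be divided into finitely many tiles and finitely many \emph{regions}. A region is a wedge, or a good piece whose base is a side of a tile. We alternate steps, which push the uncovered part away from the origin, with insertions, which use up the missing triangles.

\begin{proof}[of Theorem \ref{thm:yes}]
Let $\zeta=e^{i\pi/3}$. We start with the equilateral triangles with vertices $0,1,\zeta$ and $0,-2,-2\zeta$. Consider the pieces given by
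\[
(Q,E,\beta,\gamma)=(\zeta,1,0,\pi/3)\quad\text{and}\quad(0,\zeta,\pi/3,\pi),
\]
and their images under multiplication by $-2$. These four pieces are good, with $k=0$, and they fill the rest of the plane.

Enumerate the congruence classes of integer triangles. In round $n$ we do the following.
\begin{enumerate}
\item Make a step in every region, and then one more step in one of the wedges just created. In each step choose $s$ so large that the new tile is not congruent to an earlier one. Choose the point $E^+$, and also $E$ if the region is a wedge, so far out that every wedge in the region with this apex avoids the disk of radius $n$ around the origin. In a piece produced by a step, use the target provided by Lemma \ref{lem:step}. Also take $s$ so large that the direction of the new base exceeds $\theta-(\gamma-\theta)$.
\item The additional step produced a wedge that avoids the disk of radius $n$. Let $T$ be the first triangle in our list that has not been used. Split this wedge into two wedges, one of which is sufficiently narrow for $T$. Apply Lemma \ref{lem:insert} to the narrow one, making the other triangles larger than $T$ and all earlier tiles.
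\end{enumerate}
Clearly every congruence class is used exactly once.

Suppose that a point $x$ is never covered by a tile, and follow the regions that contain it. For large $n$ it does not lie in the wedge used in the second part of round $n$. A wedge created by a step in round $n$ avoids the disk of radius $n-1$, since its apex was chosen in round $n$ or $n-1$, or it lies in the wedge used in the second part of round $n-1$. So from some round on, each step leaves $x$ in the new piece. These pieces have the same open ray, with initial point $Q$ and direction $\gamma$. Their targets tend to $\gamma$, and so do the directions of their bases. As the open ray is excluded, their only common point is $Q$. But $Q$ is a vertex of a tile, a contradiction.

Finally, we check strictness. Throughout the construction the closed ray of a region meets the tiles at most in its initial point. Indeed, seen from its other side it is part of an open ray, and a new tile never touches the open ray of its region except at the initial point. The tiles placed by an insertion touch the boundary of their wedge only at its apex, which is a vertex of an earlier tile. The tile placed by a step touches the boundary of its region only along the base. This base is a full side of an earlier tile, or an initial segment of the closed ray of a wedge. Hence no vertex ever lies inside a side of another tile.\qed
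\end{proof}

\section{Final remarks}

The bound in Theorem \ref{thm:no} is sharp. On the two sides of a right angle mark the points at distances $5\cdot7^n$ and $12\cdot7^n$ from the vertex, for $n\ge0$, and join them alternately by a zigzag path. This tiles a quadrant with the triangle $(5,12,13)$ and the multiples of $(13,30,37)$ and $(37,72,91)$ by the powers of $7$. Together with a copy enlarged by the factor $2$, it tiles a half-plane in characteristic $1$. In an angle of $\pi/3$ the distances $5\cdot3^n$ and $8\cdot3^n$ give $(5,7,8)$ and the multiples of $(7,10,13)$ and $(13,16,21)$ by the powers of $3$. Three copies, enlarged by the factors $1$, $2$ and $4$, tile the other half-plane in characteristic $3$. The resulting tiling is locally finite and has no congruent tiles.

Our obstruction says nothing about tilings of the plane with a single characteristic. The most natural case is characteristic $1$, that is, the Heronian triangles. Is there a locally finite tiling of the plane that uses every Heronian triangle exactly once?

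\end{document}
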